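# A Constant-Factor Guarantee for Pricing in Vehicle Sharing Networks with Finite Docks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider pricing in a station-based vehicle sharing network in which a trip needs both a vehicle at its origin and a free dock at its destination. Trips are instantaneous, and the network, the demand, the fleet size and the station capacities are arbitrary. The known constant-factor guarantees assume unlimited parking. They rest on a product form that fails when stations can fill up.

We give a polynomial-time policy that earns at least 1/4 of the optimal dynamic revenue on every instance, even if each station has a single dock. The policy posts one fixed price per trip and uses the state only to decide whether the trip is offered. When at most half of the docks are occupied, it earns 1/4 of the optimal revenue with *unlimited* parking, and this constant is tight. When every station has at least $K$ docks, a variant matches the best static-pricing guarantee for unlimited parking up to $O(\log K/K)$, uniformly in the size of the network.

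## 1. Introduction

Station-based bike and car sharing systems can run out of two resources: vehicles and docks. Each trip uses one of each and shifts the supply of both for later customers. An operator can influence these shifts through prices. The optimal prices depend on the occupancy of every station, however, and the number of occupancy vectors is exponential in the number of stations. One therefore looks for simple policies with provable performance.

Such policies are known when parking is unlimited. With $C$ vehicles, $N$ stations and instantaneous trips, Waserhole and Jost (2016) obtain a fraction $\frac{C}{C+N-1}$ of the optimal throughput with static prices. Banerjee et al. (2022) extend this bound to concave objectives and to other controls. Elmachtoub and Shi (2026) improve it to $\frac{C}{C+\min\{C,N\}-1}>\frac12$, which is tight for static pricing. Each proof uses the fact that static prices induce a closed network with a product-form stationary distribution.

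Finite docks remove this structure. When trips to full stations are lost, the product form generally fails unless the vehicle flows are reversible, and commuting flows need not be. The obstacle is more than technical: the prices that succeed with unlimited parking can earn a vanishing fraction of the optimum (Proposition 2). To our knowledge, no polynomial-time policy was known to earn a constant fraction of the optimum in every network with finite docks.

We give such a policy. It keeps static prices and adds a *gate*, a state-dependent probability of offering each trip. The gate restores an exact product form for arbitrary flows while admitting a constant share of every flow. This yields a guarantee of $1/4$ for all capacities and fleet sizes (Theorem 1). It also shows that, in networks that are at most half full, the worst-case revenue loss from finite docks is exactly a factor of four. With at least $K$ docks per station, the guarantee becomes $\frac{C}{C+\min\{C,N\}-1}-O(\frac{\log K}{K})$ (Theorem 2).

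Our guarantees concern instantaneous trips and use the gate. Section 5 explains the role of both conditions and states what remains open.

### 1.1. Related Literature

Waserhole and Jost (2012) formulate pricing with finite capacities and study a fluid approximation. Fricker and Gast (2016) analyze finite docks in the mean-field limit of a homogeneous system. Kanoria and Qian (2024) allow finite buffers in their mirror backpressure policies. Their guarantees are designed for a fixed network in which the fleet and the buffers grow together, whereas ours hold for each finite instance.

Our upper bound uses the flow conservation constraints of Waserhole and Jost (2016) and Banerjee et al. (2022). Besbes et al. (2022) obtain static prices by averaging a dynamic policy over the states in which a unit is available. Elmachtoub and Shi (2026) do so in networks, where the availabilities of the dynamic policy become the product-form weights and sum to at most $C$. We use this averaging and this constraint.

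Product forms for networks with blocking are surveyed by Balsamo et al. (2001). The standard ones require reversible routing (Kelly 1979), stop the rest of the network while a station is full, or let jobs jump over full stations (van Dijk 1988). Boucherie (1995) gives a further family based on backward traffic equations, and Ayyer and Sil (2026) obtain inhomogeneous product forms on a ring using long jumps. Our gate has to use only the requested trips, respect their arrival rates, and keep a constant share of the flow in arbitrarily large networks. Its building block is a homogeneous rule on a ring that satisfies the product-measure condition of Cocozza-Thivent (1985).

## 2. Model and Preliminaries

There are $N\ge2$ stations and a strongly connected set $\mathcal A$ of directed trips, with no self-loops. Station $i$ has $K_i\ge1$ docks. Let $D=\sum_iK_i$. The fleet size satisfies $1\le C\le D-1$.

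Requests for trip $(i,j)$ form a Poisson process of rate $\Lambda_{ij}>0$, independently across trips. The trip is *feasible* if $i$ is not empty and $j$ is not full. A served request moves one vehicle from $i$ to $j$ at once, and all other requests are lost.

We identify a price with the rate $\lambda\in[0,\Lambda_{ij}]$ of customers who accept it. That price earns revenue at rate $r_{ij}(\lambda)$, or $r_{ij}(\lambda)/\lambda$ per trip. We assume that $r_{ij}$ is continuous, concave and nonnegative, with $r_{ij}(0)=0$. This covers throughput, welfare, and revenue under regular valuations.

A dynamic policy chooses rates $\lambda_{ij}(t)$ from the history, with $\lambda_{ij}(t)=0$ when the trip is infeasible. Let $\mathcal R^*$ be the optimal long-run expected revenue rate. Let $\mathcal R^\infty$ be the same quantity when the capacities are removed.

A *gated static policy* fixes one price per trip and offers the trip with a state-dependent probability. We allow an initial repositioning phase of finite expected length. Gating cannot beat $\mathcal R^*$, because $q\,r_{ij}(\lambda)\le r_{ij}(q\lambda)$ for $q\in[0,1]$.

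Serving $(i,j)$ moves an empty dock from $j$ to $i$. Every instance is therefore equivalent to the instance with reversed arcs and $D-C$ vehicles, as in Gordon and Newell (1967). **We assume from now on that $C\le D/2$.** For a fuller network, all constructions apply to the reversed instance.

### 2.1. An Upper Bound

Consider the convex program

$$
\begin{aligned}
U=\max_{a,v}\quad&\sum_{(i,j)\in\mathcal A}a_i\,r_{ij}(v_{ij}/a_i)\\
\text{s.t.}\quad&\sum_jv_{ij}=\sum_jv_{ji}\quad\text{for all }i,\\
&0\le v_{ij}\le\Lambda_{ij}a_i,\qquad 0\le a_i\le1,\qquad\sum_ia_i\le C,
\end{aligned}\tag{1}
$$

where a term with $a_i=0$ is zero. Here $a_i$ represents the fraction of time that station $i$ is nonempty, and $v_{ij}$ the throughput of trip $(i,j)$. The capacities do not appear in (1).

**Lemma 1.** $\mathcal R^*\le U$ and $\mathcal R^\infty\le U$.

Proofs omitted from the main text are in the appendix. We assume $U>0$, since otherwise there is nothing to prove.

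## 3. The Performance of Gated Static Pricing

Fix an optimal solution $(a,v)$ of (1). Decompose the circulation $v$ into at most $|\mathcal A|$ simple directed cycles $\sigma$ with flows $v_\sigma>0$, so that $v_{ij}=\sum_{\sigma\ni(i,j)}v_\sigma$. Every station on one of these cycles has $a_i>0$. Trips with $v_{ij}=0$ are never offered. Every other trip receives the price with acceptance rate $v_{ij}/a_i$.

The gate has three parameters: an integer window $1\le k\le\min_iK_i$, a number $1\le c\le C$ of active vehicles, and weights $w_i\in[a_i,1]$. We require

$$C-c\le\sum_i(K_i-k).\tag{2}$$

By (2), we can park $C-c$ vehicles permanently while leaving $k$ docks at every station for active vehicles. From here on, $x_i$ counts only active vehicles. With the convention $0^0=1$, define

$$
\mathcal X_n=\Big\{x\in\{0,\dots,k\}^N:\sum_ix_i=n\Big\},\qquad w^x=\prod_iw_i^{x_i},\qquad Z_n=\sum_{x\in\mathcal X_n}w^x .
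$$

Thus $Z_n=0$ for $n<0$. We require $Z_c>0$ and set $\pi(x)=w^x/Z_c$ on $\mathcal X_c$.

**Marks.** Given a configuration $y$, mark each station $l$ independently with probability $w_l^{\,k-y_l}$. Let $S$ be the set of marked stations. Multiplying the probability of $S$ by $w^y$ gives

$$
W(y,S)=\prod_{l\in S}w_l^{\,k}\prod_{l\notin S}\big(w_l^{\,y_l}-w_l^{\,k}\big),\qquad\sum_SW(y,S)=w^y.\tag{3}
$$

The property we need is that *$W(y,S)$ does not depend on the occupancies of the marked stations.*

**Guards.** Let $(i,j)$ be an arc of a cycle $\sigma$. Its *guards* are the first marked station met when walking backward along $\sigma$ from $i$, and the first met when walking forward from $j$. Each walk includes its starting station. The set of guards has two elements if $\sigma$ contains at least two marks, one if it contains one mark, and none otherwise.

Call $(y,S)$ *open* for $(\sigma,i,j)$ if the occupancies $y_l$, summed over the set of guards, total at most $k-1$. Let $g_{\sigma,ij}(y)$ be the probability that the random marking of $y$ is open.

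**The policy.** Draw a state from $\pi$ and move the fleet there, as described in Section 4. Afterwards, in a state $x$ with $x_i\ge1$, offer trip $(i,j)$ with probability

$$
q_{ij}(x)=\frac{a_i}{w_i}\sum_{\sigma\ni(i,j)}\frac{v_\sigma}{v_{ij}}\,g_{\sigma,ij}(x-e_i).\tag{4}
$$

Here $e_i$ is the $i$-th unit vector, and $q_{ij}(x)\le1$ because $a_i\le w_i$. If $x_i=0$, the trip is not offered. Let $\mathcal R^{g}$ be the revenue rate of this policy. The next lemma bounds $\mathcal R^{g}$ by a ratio of normalizing constants.

**Lemma 2.** *The policy serves only feasible trips, and $\pi$ is stationary for it. Moreover, $\mathcal R^{g}\ge\theta U$, where*

$$
\theta=\min_{\sigma,\ (i,j)\in\sigma}\ \frac1{Z_c}\sum_{y\in\mathcal X_{c-1}}\sum_SW(y,S)\,\mathbf 1\{(y,S)\text{ is open for }(\sigma,i,j)\}.
$$

*Proof.* If $W(y,S)>0$ and $y_l=k$, then $l\in S$. A marked endpoint of $(i,j)$ is one of its guards. Hence an open pair of positive weight has $y_i,y_j\le k-1$. In particular, the policy never sends a vehicle to a station with $x_j=k$.

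Trip $(i,j)$ is served at rate $\lambda_{ij}(x)=q_{ij}(x)\,v_{ij}/a_i$. For $y\in\mathcal X_{c-1}$ with $y_i\le k-1$, equations (3) and (4) give

$$
\pi(y+e_i)\,\lambda_{ij}(y+e_i)=\frac1{Z_c}\sum_{\sigma\ni(i,j)}v_\sigma\sum_SW(y,S)\,\mathbf 1\{(y,S)\text{ is open for }(\sigma,i,j)\}.\tag{5}
$$

The right side vanishes when $y_i=k$. To prove stationarity, it therefore suffices to show that

$$
\Delta:=\sum_{y\in\mathcal X_{c-1}}W(y,S)\sum_{(i,j)\in\sigma}\mathbf 1\{(y,S)\text{ is open for }(\sigma,i,j)\}\,\big[f(y+e_j)-f(y+e_i)\big]=0
$$

for every cycle $\sigma$, every set $S$ and every function $f$ on $\mathbb Z^N$.

If $\sigma$ contains at most one mark, all its arcs have the same guards. The inner sum then telescopes to zero.

Otherwise, list the marks on $\sigma$ in cyclic order as $l_1,\dots,l_m$, with $l_{m+1}=l_1$. The arcs between $l_t$ and $l_{t+1}$ share these two guards. Telescoping along each such segment gives

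$$
\Delta=\sum_{t=1}^m\sum_{y\in\mathcal X_{c-1}}W(y,S)\,\mathbf 1\{y_{l_t}+y_{l_{t+1}}\le k-1\}\,\big[f(y+e_{l_{t+1}})-f(y+e_{l_t})\big].
$$

Adding a vehicle at a marked station leaves $W$ unchanged. Collecting the coefficient of each $f(x)$, we obtain

$$
\Delta=\sum_{x\in\mathcal X_c}f(x)\,W(x,S)\sum_{t=1}^m\mathbf 1\{x_{l_t}+x_{l_{t+1}}\le k\}\,\big[\mathbf 1\{x_{l_{t+1}}\ge1\}-\mathbf 1\{x_{l_t}\ge1\}\big].
$$

If $x_{l_t}+x_{l_{t+1}}>k$, both occupancies are positive and the bracket is zero. The first indicator can thus be dropped, and the sum over $t$ telescopes to zero. So $\pi$ is stationary.

Finally, summing (5) over $y$ shows that trip $(i,j)$ has throughput at least $\theta v_{ij}$. Each such trip earns $a_ir_{ij}(v_{ij}/a_i)/v_{ij}\ge0$. Summing over trips gives $\mathcal R^g\ge\theta U$. ∎

It remains to choose the parameters so that $\theta$ is large. A window of one dock already suffices.

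**Theorem 1.** *For every instance, there is a gated static policy with $k=1$ such that*

$$\mathcal R^{g}\ \ge\ \tfrac14\,U\ \ge\ \tfrac14\,\mathcal R^*.$$

*Moreover, over all instances with $C\le D/2$,*

$$\inf\frac{\mathcal R^*}{\mathcal R^\infty}=\inf\frac{\mathcal R^*}{U}=\frac14 .$$

By the reversal in Section 2, the guarantee against $\mathcal R^*$ holds for every fleet size. The comparison with $\mathcal R^\infty$ cannot hold for nearly full networks. For example, on a cycle of single docks with unit request rates and one empty dock, the throughput is at most 1, while unlimited parking gives at least $N/2$.

The proof of the lower bound uses only the feasibility of $(a,v)$. If $(a,v)$ is taken from any given policy, the gated policy earns a quarter of that policy's value for all the concave objectives of Section 2 simultaneously.

**Comparison to Prior Guarantees.** With unlimited parking, static prices guarantee $1/2$ of the optimum (Elmachtoub and Shi 2026). Theorem 1 gives $1/4$ without any assumption on parking, and no policy can improve this constant relative to the unlimited-parking optimum. Theorem 2 below recovers their guarantee as the stations grow.

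**Intuition for the Gate.** Take $k=1$, and suppose some other active vehicle is on $\sigma$. Let $B$ be the run of empty stations behind the departing vehicle, together with $i$. Let $F$ be the run of empty stations starting at $j$. Then

$$g_{\sigma,ij}=\Big(1-\prod_{l\in B}(1-w_l)\Big)\Big(1-\prod_{l\in F}(1-w_l)\Big).$$

A vehicle advances readily only if there is room both behind it and ahead of it, where room is measured by the weights. The marks explain why this works. Given $S$, the marked stations look identical, so an ordinary exclusion process on them preserves the uniform distribution. A jump between consecutive marks is a chain of real trips through unmarked stations. Averaging over $S$ turns these chains into the transition rates of a single Markov chain with the unequal weights $w$.

### 3.1. Proof of Theorem 1

Set $k=1$ and $c=\min\{C,\lfloor N/2\rfloor\}$. If $c<C$, then $D-C\ge C\ge\lfloor N/2\rfloor+1\ge N-c$, so (2) holds. If $c=C$, it holds trivially.

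Set $w_1=w_2=1$. Let $E_n$ be the $n$-th elementary symmetric polynomial in $w_3,\dots,w_N$, with $E_0=1$ and $E_{-1}=0$. Then

$$Z_c=E_c+2E_{c-1}+E_{c-2}.\tag{6}$$

We choose the remaining weights so that the middle term dominates.

**Lemma 3.** *There are weights $w_l\in[a_l,1]$, $l\ge3$, for which $E_{c-1}>0$ and $E_{c-1}\ge\max\{E_{c-2},E_c\}$.*

Identify a configuration $y$ with the set $Y$ of occupied stations. For $k=1$, equation (3) becomes

$$W(Y,S)=Q(S)\,\mathbf 1\{Y\subseteq S\},\qquad Q(S)=\prod_{l\in S}w_l\prod_{l\notin S}(1-w_l).$$

The pair $(Y,S)$ is open exactly when $Y$ contains no guard. There are at most two guards, so at least $\binom{|S|-2}{c-1}$ subsets $Y\subseteq S$ of size $c-1$ are open. Under $Q$, the set $S$ always contains stations 1 and 2, and it contains each other station $l$ independently with probability $w_l$. Therefore

$$
\theta\ \ge\ \frac1{Z_c}\sum_SQ(S)\binom{|S|-2}{c-1}=\frac{E_{c-1}}{E_c+2E_{c-1}+E_{c-2}}\ \ge\ \frac14,
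$$

by (6) and Lemma 3. Lemmas 1 and 2 now give the first claim. They also give $\mathcal R^*/\mathcal R^\infty\ge\mathcal R^*/U\ge1/4$. The following example supplies the matching upper bound.

**Lemma 4.** *Consider a directed cycle made of one depot with $2C$ docks and $L$ stations with one dock each. Let $\Lambda_{ij}=1$ and $r_{ij}(\lambda)=\lambda$. Then*

$$\frac{\mathcal R^*}{\mathcal R^\infty}\le\frac{L+2}{2(2L+1)}\cdot\frac{C+L}{C}.$$

Letting $C\to\infty$ and then $L\to\infty$ completes the proof of Theorem 1. ∎

### 3.2. Larger Stations

A wider window gives a better guarantee when all stations have many docks.

**Theorem 2.** *Let $K=\min_iK_i\ge2$, $k=\lfloor K/2\rfloor$ and $\gamma=\frac{C}{C+\min\{C,N\}-1}$. For every $\zeta\in(0,\gamma]$, there is a gated static policy with*

$$\mathcal R^g\ge\zeta\,\big(1-(k+1)\zeta^k\big)\,U.$$

*In particular, some gated static policy satisfies*

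$$\frac{\mathcal R^g}{\mathcal R^*}\ \ge\ \gamma-\frac{2\ln(k+1)+1}{k}.$$

The loss does not depend on $N$, although in a large network some station may be full almost all the time. Taking $\zeta=1/2$ gives the guarantee $\frac12-(k+1)2^{-k-1}$ for every fleet size, which approaches $1/2$ exponentially fast.

## 4. Computing the Policy

The construction does not require an optimal dynamic policy or an enumeration of states.

**Proposition 1.** *Given a solution of (1), the policies of Theorems 1 and 2 can be constructed, and each gate evaluated, with a number of arithmetic operations polynomial in $N$ and $C$.*

*Proof.* Cycle decomposition is standard, and the proof of Lemma 3 gives the weights explicitly. The constant $Z_n$ is the coefficient of $z^n$ in $\prod_l\sum_{t=0}^k(w_lz)^t$. Computing the partial products up to degree $C$ yields all the constants needed. It also lets us sample from $\pi$ one station at a time.

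An arc has $O(N^2)$ possible sets of guards. The probability of each is a product of marking probabilities and their complements. Summing over the open sets gives $g_{\sigma,ij}$.

It remains to reach the sampled state. Suppose $i$ is nonempty and $j\ne i$ is not full. We show, by induction on the distance from $i$ to $j$, that at most $N-1$ feasible trips transfer one vehicle from $i$ to $j$ and leave all other occupancies unchanged. Let $l$ follow $i$ on a shortest path.

- If $l=j$, serve $(i,j)$.
- If $l\ne j$ is not full, serve $(i,l)$ and then transfer from $l$ to $j$.
- If $l\ne j$ is full, transfer from $l$ to $j$ and then serve $(i,l)$.

Any target is thus reached in at most $C(N-1)$ prescribed trips. Offering one at a time, at a price with positive demand, takes finite expected time. From then on the state has law $\pi$, so irreducibility is not needed. ∎

Program (1) maximizes a sum of perspectives of concave functions over a polytope. For throughput it is a linear program. An $\varepsilon$-optimal solution loses only a factor $1-\varepsilon$ in the guarantees.

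## 5. The Gate and Travel Times

We first show that the prices from (1) cannot be used alone.

**Proposition 2.** *There is a sequence of instances on which posting the prices from (1) and serving every feasible request earns $o(\mathcal R^*)$.*

This does not rule out other static prices. We do not know whether some static policy without a gate always earns a constant fraction of $\mathcal R^*$.

Next, suppose that trips take time, and that a trip reserves its destination dock from the moment it starts. The comparison with unlimited parking then fails.

**Proposition 3.** *With travel times and dock reservations, $\mathcal R^*/\mathcal R^\infty$ can be arbitrarily small, even when $C=D/2$ and all travel times have mean one.*

A constant-factor guarantee in that model would therefore need an upper bound that accounts for the docks, and we leave it open. We also do not claim that $1/4$ is the best polynomial-time approximation of $\mathcal R^*$. The tightness in Theorem 1 is relative to $\mathcal R^\infty$ and $U$.

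## Appendix. Omitted Proofs

**Proof of Lemma 1.** Fix a policy, with or without capacities, and a horizon $T$. Let $a_i^T$ be the expected fraction of $[0,T]$ during which station $i$ is nonempty. Let $v_{ij}^T$ be the expected time average of $\lambda_{ij}(t)$.

At most $C$ stations are nonempty at any time, so $\sum_ia_i^T\le C$. Also $v_{ij}^T\le\Lambda_{ij}a_i^T$, and flow conservation holds up to an error of $C/T$. Apply Jensen's inequality conditionally on station $i$ being nonempty. It bounds the average revenue of trip $(i,j)$ by $a_i^Tr_{ij}(v_{ij}^T/a_i^T)$.

Every limit point of $(a^T,v^T)$ is feasible for (1). The objective is continuous on the compact set defined by the inequality constraints, so the long-run revenue is at most $U$. ∎

**Proof of Lemma 3.** We use the following theorem of Darroch (1964). A sum of independent Bernoulli variables with mean $\mu$ has a unimodal distribution, and each of its modes is at distance less than one from $\mu$.

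The sequence $(E_n)$ is proportional to the distribution of such a sum, with success probabilities $w_l/(1+w_l)$. Its mean is $\mu(w)=\sum_{l\ge3}w_l/(1+w_l)$.

Suppose that $\mu(a)\le c-1$. Starting from $a$, raise the weights toward 1, one at a time, until $\mu(w)=c-1$. This is possible because the all-ones vector has mean $(N-2)/2\ge c-1$. The mode is then $c-1$, which proves the lemma in this case.

Suppose instead that $\mu(a)>c-1$, and keep $w_l=a_l$. More than $c-1$ weights are positive, so $E_{c-1}>0$. Every mode is at least $c-1$, so $E_{c-2}\le E_{c-1}$. Finally,

$$cE_c=\sum_{\substack{Y\subseteq\{3,\dots,N\}\\|Y|=c-1}}\ \prod_{l\in Y}a_l\sum_{l\ge3,\ l\notin Y}a_l .$$

If $c=C$, the inner sum is at most $c$ by (1). If $c=\lfloor N/2\rfloor$, it has $N-1-c\le c$ terms, each at most one. In both cases $E_c\le E_{c-1}$. ∎

**Proof of Lemma 4.** With unlimited parking, serving all feasible requests makes the stationary distribution uniform. Each of the $L+1$ arcs then has throughput $C/(C+L)$ (Waserhole and Jost 2016).

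For the system with docks, label the depot $0$ and the other stations $1,\dots,L$ in order. Let arc $l$ be the arc leaving station $l$. Compare any policy with a reference system in which the depot never empties or fills and every feasible request is served. Give both systems the same requests and the same initial occupancies at stations $1,\dots,L$.

Let $n_l$ and $\bar n_l$ count the trips on arc $l$ under the policy and in the reference system. We claim that $n_l\le\bar n_l$ for all $l$ at all times. For $1\le l\le L$, the occupancy of station $l$ is its initial value plus $n_{l-1}-n_l$, and likewise in the reference system. Suppose that $n_l=\bar n_l$ and the policy serves a request on arc $l$. By induction, the reference system has a vehicle at the origin and a free dock at the destination. It serves the request too, which proves the claim.

The reference system is the totally asymmetric exclusion process on $L$ sites, with entry, hopping and exit rates all equal to one. Its stationary current is $\frac{L+2}{2(2L+1)}$ (Derrida et al. 1992). This bounds the throughput of every arc. ∎

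**Proof of Theorem 2.** Take $w=a$. Condition (2) holds for every $c$, because $\sum_i(K_i-k)\ge D/2\ge C$.

Let $\bar n=k\,|\{i:a_i>0\}|$. For $1\le n\le\bar n$ we have $Z_n>0$, and we set $z_n=Z_{n-1}/Z_n$. Since $z_{\bar n}=\sum_{i:a_i>0}1/a_i\ge1$, there is a smallest $c\ge1$ with $z_c\ge\zeta$.

We check that $c\le C$. This is clear if $\bar n\le C$. Otherwise we count configurations by removing one vehicle, as in Banerjee et al. (2022):

$$
CZ_C=\sum_{y\in\mathcal X_{C-1}}a^y\sum_{i:\,y_i<k}a_i(y_i+1)\le\big(C-1+\min\{C,N\}\big)Z_{C-1}.
$$

Hence $z_C\ge\gamma\ge\zeta$, and $c\le C$. By the minimality of $c$, we also have $Z_{c-1-k}\le\zeta^kZ_{c-1}$.

Fix a cycle, one of its arcs, and a set $S$. If $(y,S)$ is not open, its guards hold at least $k$ vehicles. We can then remove $k$ vehicles from the guards, taking $t$ from the first and $k-t$ from the second for some $t\in\{0,\dots,k\}$. If there is only one guard, we take all $k$ from it.

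For each $t$, this removal is injective, maps into $\mathcal X_{c-1-k}$, and preserves $W(\cdot,S)$. Summing over $S$ and using (3), the pairs that are not open have total weight at most $(k+1)Z_{c-1-k}$. Thus

$$\theta\ge\frac{Z_{c-1}-(k+1)Z_{c-1-k}}{Z_c}\ge z_c\big(1-(k+1)\zeta^k\big).$$

The first claim follows from Lemma 2, and it is trivial if the last factor is negative.

For the second claim, take $\zeta=\min\{\gamma,(k+1)^{-2/k}\}$. Then $(k+1)\zeta^k\le1/(k+1)$ and $\zeta\ge\gamma-2\ln(k+1)/k$. ∎

**Proof of Proposition 2.** Take hubs $0,\dots,n$ with $C$ docks each, and stations $u_1,\dots,u_n$ with one dock each. For $l=1,\dots,n$, include the trips $(l-1,l)$, $(l,u_l)$ and $(u_l,l-1)$. Let $C=N=2n+1$, $\Lambda_{ij}=1$ and $r_{ij}(\lambda)=\lambda$.

The optimum of (1) is $a\equiv1$ and $v\equiv1$. Its prices accept every request, and $\mathcal R^*\ge3n/4$ by Theorem 1.

Without a gate, let $\alpha_l$ be the stationary probability that hub $l$ is nonempty. Let $\beta_l$ be the probability that hub $l$ is nonempty and $u_l$ is full. Hubs never block a trip, and flow conservation makes the three throughputs of link $l$ equal. Hence $\alpha_{l-1}=\alpha_l-\beta_l$. It follows that $\sum_l\beta_l\le1$ and that the revenue is $3\sum_{l<n}\alpha_l$.

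Fix $t\ge2$, and consider a block of $t$ consecutive hubs ending at $l$. Suppose two of them are nonempty. Then a sequence of at most $2t$ requests brings two vehicles to hub $l$ and ends with a request for $(l,u_l)$.

At most $2t+1$ arcs leave these hubs or $u_l$. With probability at least $\delta=e^{-(2t+1)}/(2t)!$, the requests on those arcs in the next unit of time are exactly this sequence. In that case hub $l$ ends up nonempty and $u_l$ ends up full. By stationarity, the block contains two or more nonempty hubs with probability at most $\beta_l/\delta$. The $\alpha$'s in the block therefore sum to at most $1+t\beta_l/\delta$.

Summing over disjoint blocks gives $\sum_{l<n}\alpha_l\le n/t+t+t/\delta$. Since $t$ is arbitrary, the revenue is $o(n)$. ∎

**Proof of Proposition 3.** Take a directed cycle of $N$ single docks, with $N$ even, $C=N/2$, $\Lambda_{ij}=1$ and $r_{ij}(\lambda)=\lambda$. Independently of the past, each trip is *long* with probability $N^{-2}$. A long trip lasts an exponential time with mean $N^2$, and every other trip is instantaneous.

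With unlimited parking, serving all feasible requests gives a closed product-form network (Baskett et al. 1975). Each arc has throughput $G_{C-1}/G_C$, where

$$G_n=\sum_{t=0}^n\frac{N^t}{t!}\binom{N+n-t-1}{n-t}.$$

Writing $n=t+(n-t)$ in each term shows that $nG_n\le(2N+n-1)G_{n-1}$. Hence $\mathcal R^\infty\ge N/5$.

With docks, split time into epochs. Each epoch ends at the completion of the first long trip started in it. The numbers of trips up to and including that trip are i.i.d. with mean $N^2$. The durations of these long trips are also i.i.d. with mean $N^2$.

While the long trip is under way, no other trip can start on its arc. Over any time interval, the numbers of trips started on consecutive arcs differ by at most one. So at most $N^2$ further trips start before the epoch ends. The law of large numbers gives $\mathcal R^*\le2$. ∎
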